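\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\HS}{\operatorname{HS}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Ider}{\operatorname{Ider}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
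\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title[Leaps and locally trivial strata]{Leaps of integrable derivations and locally trivial strata in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an algebraically closed field of positive characteristic, we partition the base of any proper flat family into locally closed subschemes which are universal for the family to be \'etale locally a product after a flat base change. The singularities of the fibers are arbitrary. This extends the Flenner--Kosarew theory of locally trivial deformations to positive characteristic, where its literal analogue is false. The only base change needed is the extraction of $q$-th roots, where $q$ is the last leap of the modules of integrable derivations. As an application, the stratum of an isolated singularity in its miniversal deformation is smooth of dimension $\dim \Der/\Ider$.
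\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and let $R$ be a $k$-algebra essentially of finite type. A derivation of $R$ is $m$-integrable if it is the first term of a Hasse--Schmidt derivation (HS-derivation) of length $m$. Such derivations form modules
$$\Der_k(R)=\Der^1_k(R)\supset\Der_k^2(R)\supset\dots\supset\Der_k^\infty(R)=\Ider_k(R),$$
and the indices at which this chain drops are the \emph{leaps} of $R$. They are powers of $p$ by Tirado Hern\'andez \cite{Her}. Answering a question of Narv\'aez Macarro \cite{NM}, Miyamoto \cite{Miy2} proved that the chain reaches $\Ider_k(R)$ in finitely many steps. Hence $R$ has a \emph{last leap} $q(R)$, which we take to be $1$ if there is no leap.

Leaps are closely tied to deformations that do not change the singularities. For complex spaces, Flenner and Kosarew \cite{FK} showed that the base germ of a deformation has a largest subspace over which the deformation is locally trivial, and that every compact complex space has a semiuniversal locally trivial deformation. The question of positive characteristic goes back to the same paper (\cite[p.~630]{FK}; see \cite[\S1]{Miy1}). Taken literally, it has a negative answer. For $p=3$, the family $y^2=x^3+t$ is not locally trivial, but it becomes trivial when $t=w^3$. So no subscheme of the $t$-line is universal for local triviality. Moreover, Miyamoto \cite{Miy1} constructed curves whose locally trivial deformation functor violates Schlessinger's condition $(H_1)$.

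We show that the whole theory holds in positive characteristic once a flat base change is allowed, and that the leaps determine which base change is needed. Call a flat morphism $X\to S$ \emph{locally isotrivial} if, around each point of $X$, it becomes \'etale locally a product after a flat base change (Definition \ref{def:family}). The \emph{type} of a closed point of a scheme $Y$ is the isomorphism class $\sigma$ of its complete local $k$-algebra. Let $n_\sigma(Y)$ be the number of connected components of the closure of the set of points of type $\sigma$. If $\sigma$ is an isolated singularity, this is just the number of such points. Our main result is:

\begin{theorem}[{= Theorem \ref{thm:global}}]\label{main1}
Let $X\to S$ be a proper flat morphism of $k$-schemes of finite type. There is a partition of the closed points of $S$ into locally closed subschemes $S_\alpha$ with the following properties.
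\begin{enumerate}
\item For a connected $S$-scheme $S'$ of finite type, $X_{S'}\to S'$ is locally isotrivial if and only if $S'\to S$ factors through some $S_\alpha$.
\item Two closed points $s,s'$ lie in the same $S_\alpha$ if and only if $n_\sigma(X_s)=n_\sigma(X_{s'})$ for every $\sigma$.
\end{enumerate}
\end{theorem}

The fibers may be non-reduced and their singularities need not be isolated. As singularities have moduli, the partition is infinite in general. It is compatible with base change, so it defines equisingular strata in Hilbert schemes and moduli stacks. Over a reduced base, it gives a numerical criterion for local isotriviality. The theorem rests on the following infinitesimal statement, in which $\Ob_R\subset T^1_R$ is the union of Miyamoto's obstruction modules.

\begin{theorem}[{= Theorem \ref{thm:formal}}]\label{main2}
Let $Y$ be a $k$-scheme of finite type with last leap $q$. Let $A$ be an artinian local $k$-algebra with residue field $k$ and maximal ideal $(t_1,\dots,t_d)$.
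\begin{enumerate}
\item A deformation of $Y$ over $A$ becomes locally trivial over some artinian extension $A\subset B$ if and only if it does so over $A[w_1,\dots,w_d]/(w_j^q-t_j)_j$.
\item These deformations form the smallest closed subfunctor of $\Def_Y$ containing the locally trivial ones. It satisfies $(H_1)$ and $(H_2)$, and it has a hull if $Y$ is proper.
\item If $Y=\Spec R$, this functor is unobstructed with tangent space $\Ob_R$, and no smaller power of $p$ can replace $q$ in (1).
\end{enumerate}
\end{theorem}

By (2), our notion is forced: any class of deformations that contains the locally trivial ones and is cut out by closed subschemes of the base contains the locally isotrivial ones. For germs of families, we obtain:

\begin{theorem}[{= Theorem \ref{thm:local}}]\label{main3}
Let $f:X\to S$ be a flat morphism of $k$-schemes of finite type, $x\in X$ a closed point, $s=f(x)$ and $R=\cO_{X_s,x}$. After passing to an \'etale neighborhood of $s$ and an open neighborhood of $x$, there is a closed subscheme $Z\subset S$ which is universal for local isotriviality at $x$. Its closed points are those whose fiber has a point of type $\widehat R$. If $R$ is an isolated singularity and $f$ is miniversal, then $Z$ is smooth at $s$ and
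$$\dim_sZ=\dim_k\Der_k(R)/\Ider_k(R).$$
\end{theorem}

Over $\mathbb C$, the corresponding locus in a miniversal deformation is a point. This is Teissier's ``economy'' of the miniversal deformation (\cite{Tei}; see also \cite{HM}). Thus non-integrable derivations measure exactly its failure. They also decide which singularities can violate generic smoothness:

\begin{corollary}[{= Corollary \ref{cor:sard}}]\label{maincor}
An isolated singularity $R$ occurs on every fiber of some flat morphism between smooth varieties if and only if $R$ is a complete intersection and $\Ob_R$ generates the $R$-module $T^1_R$.
\end{corollary}

Hirokado \cite{Hir} and Schr\"oer \cite{Schr} determined the rational double points that occur on generic fibers of such morphisms, and \cite{Schr} gives necessary conditions in general.

Several of our ideas have precedents. Campillo, Greuel and Lossen \cite{CGL} allowed finite base changes in their notion of weak equisingularity. That notion concerns the resolution process of a plane curve and not its isomorphism class, and its stratum can be singular. Chiu and Hauser \cite{CH} proved in any characteristic that the points of a given type on one variety form a smooth locally closed subset. They identified inseparable orbit maps as an obstacle to a product structure, and we borrow their use of jets. The complex analytic counterpart of Corollary \ref{cor:section} is due to Hauser and M\"uller \cite{HM}.

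The paper is organized as follows.

In Section 2, we collect the results on HS-derivations and the approximation theorems that we use.

In Section 3, we prove Theorem \ref{main2}. HS-derivations adapted to the leaps give coordinates in which the infinitesimal automorphisms of $R$ are cut out by equations $u_i^{q_i}=0$. The finiteness of leaps bounds the $q_i$, so that one power of Frobenius removes all these equations at once.

In Section 4, we algebraize the formal stratum at a point and identify its closed points. The essential step is Proposition \ref{prop:curve}, where a single finite cover of a curve absorbs the inseparability of the orbit maps for jets of all orders.

In Section 5, we prove the numerical criterion over curves and the openness of the universal property, and deduce Theorem \ref{main1}. We then give a tangent-obstruction theory for the strata.

Throughout, schemes are of finite type over $k$ and points are closed, unless stated otherwise. A \emph{family} is a flat morphism. A \emph{curve}, when used as a base, is smooth, connected and affine. We write $\cA$ for the category of artinian local $k$-algebras $(A,\fm_A)$ with residue field $k$; all artinian extensions are taken in $\cA$. A subscript denotes base change.

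\section{Preliminaries}

In this section $R$ is a $k$-algebra essentially of finite type. We write $R=T/I$ with $T$ a localization of a polynomial ring in finitely many variables.

\begin{definition}[cf.\ \cite{NM}]
A \emph{HS-derivation} of length $m\le\infty$ is a sequence $D=(D_0=\operatorname{id},D_1,\dots)$ of $k$-linear maps $R\to R$ such that $\sum t^nD_n:R\to R[\![t]\!]/(t^{m+1})$ is a ring homomorphism. They form a group $\HS_k^m(R)$, and $\Der^m_k(R)$ is the $R$-module of their first terms $D_1$. An element $E\in\HS_k^\infty(T)$ is \emph{$I$-logarithmic up to $m$} if $E_n(I)\subset I$ for $n\le m$.
\end{definition}

\begin{theorem}[{= \cite[Corollary 2.3.5]{NM}, \cite[Theorem 4.1]{Her}, \cite[Theorem 1.1]{Miy2}}]\label{thm:leaps}
For $m<\infty$, the module $\Der_k^m(R)$ commutes with localization. It differs from $\Der_k^{m-1}(R)$ only if $m$ is a power of $p$, and it equals $\Ider_k(R)$ for $m\gg0$.
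\end{theorem}

Let $q(R)\ge1$ be the least power $q$ of $p$ with $\Der^q_k(R)=\Ider_k(R)$. For a scheme $Y$, let $q(Y)$ be the maximum of these numbers over a finite affine open cover.

Put $N=\Hom_T(I,R)$. The module $T^1_R$ is the cokernel of $\Der_k(T)\to N$.

\begin{definition}[{cf.\ \cite[Definitions 2.11, 2.13]{Miy1}}]
Let $m\ge2$. Lift $D\in\HS_k^{m-1}(R)$ to $E\in\HS_k^m(T)$. Then $E_m$ induces an element of $N$, whose class $\ob_m(D)\in T^1_R$ is the obstruction to extending $D$. Let $\Ob^m_R$ be the image of $\ob_m$. We put $\Ob_R^1=0$ and $\Ob_R=\bigcup_m\Ob^m_R$.
\end{definition}

\begin{theorem}[{\cite[\S2, in particular Theorem 2.25]{Miy1}}]\label{thm:duality}
For $i\ge1$, the rule $D_1\mapsto\ob_{p^i}(D)$, where $D\in\HS_k^{p^i-1}(R)$, gives an exact sequence of $R$-modules
$$0\to\Der_k^{p^i}(R)\to\Der_k^{p^{i-1}}(R)\to\Ob_R^{p^i}/\Ob_R^{p^{i-1}}\to0.$$
Here $R$ acts on the last term through $p^i$-th powers.
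\end{theorem}

We use the following standard fact \cite[III.2.1]{Ill}. Let $A$ be a ring, $\fb$ an ideal of square zero and $\bar B$ a flat algebra over $\bar A=A/\fb$. The isomorphism classes of flat liftings of $\bar B$ to $A$, if there are any, form a torsor under $T^1(\bar B/\bar A,\bar B\otimes_{\bar A}\fb)$, compatibly with base change and with \'etale maps. We write $\Def_Y$ and $\Def_R$ for the usual deformation functors on $\cA$. A deformation over $A\in\cA$ is \emph{locally trivial} if it is trivial on a Zariski open cover.

For a field $K$, let $K\langle z\rangle$ be the ring of algebraic power series in $z=(z_1,\dots,z_n)$.

\begin{theorem}\label{thm:approx}
Fix $c\ge1$.
\begin{enumerate}
\item \cite[Theorem 6.1]{Art} For a finite system of polynomial equations with coefficients in $K[z]$, there is $\beta$ such that every solution modulo $(z)^\beta$ is congruent modulo $(z)^c$ to a solution in $K\langle z\rangle$. The integer $\beta$ depends only on $c$ and on bounds for the degrees and the numbers of variables and equations.
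\item \cite{PP} For a finite polynomial system with coefficients in $k[\![z]\!]$, there is $\beta$ such that every solution modulo $(z)^\beta$ is congruent modulo $(z)^c$ to a solution in $k[\![z]\!]$.
\item \cite[Theorem 3.7]{Pop} Suppose that a finite polynomial system with coefficients in $k[t,z]$ has a solution in $k[\![t,z]\!]$, some of whose entries lie in $k[\![t]\!]$. Then it has a solution in $k\langle t,z\rangle$, congruent to the given one modulo $(t,z)^c$, whose corresponding entries lie in $k\langle t\rangle$.
\item \cite[Corollary 2.6]{Art} Let $S$ be of finite type over a field. Two pointed $S$-schemes of finite type whose complete local rings are isomorphic over $S$ have a common \'etale neighborhood over $S$.
\end{enumerate}
\end{theorem}

\section{On isotrivial deformations}

\begin{definition}
A deformation of $R$ over $A\in\cA$ is \emph{isotrivial} if it becomes trivial after some injective homomorphism $A\to B$ in $\cA$. A subfunctor $F'\subset F$ on $\cA$ is \emph{closed} if for each $\xi\in F(A)$ there is an ideal $J\subset A$ such that, for every $A\to B$, we have $\xi_B\in F'(B)$ if and only if $JB=0$.
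\end{definition}

It is not yet clear that isotriviality is stable under base change. We study it through embedded deformations.

\begin{setting}
Let $R=T/I$ and $N$ be as in Section 2. For $A\in\cA$, let $H(A)$ be the set of ideals $\fa\subset T_A$ which reduce to $I$ and have $A$-flat quotient. Let $\Gamma(A)$ be the group of $A$-automorphisms of $T_A$ which reduce to the identity. Every deformation of $R$ is of the form $T_A/\fa$, and it is trivial if and only if $\fa\in\Gamma(A)I_A$.

Fix a $k$-linear splitting $T=I\oplus R$. Then each $\fa\in H(A)$ is the graph of a unique element $h(\fa)\in\Hom_k(I,R)\otimes\fm_A$, and $H$ is a closed subfunctor of $A\mapsto\Hom_k(I,R)\otimes\fm_A$. If $\fb\subset\fm_A$ and $\fm_A\fb=0$, then $N\otimes\fb$ acts simply transitively on the nonempty fibers of $H(A)\to H(A/\fb)$, by addition to $h(\fa)$. We write this action additively. It commutes with that of $\Gamma(A)$.
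\end{setting}

For $0\le m\le\infty$, let $L_m\subset\Der_k(T)$ consist of the first terms of those $E\in\HS_k^\infty(T)$ which are $I$-logarithmic up to $m$. By lifting the images of the variables, we see that $L_0=\Der_k(T)$ and that, for $m\ge1$, $L_m$ is the preimage of $\Der_k^m(R)$ under the surjection $L_1\to\Der_k(R)$. By Theorem \ref{thm:leaps}, this filtration has finitely many steps. So we can choose a $k$-basis $(\delta_i)_{i\in\Lambda}$ of $L_0$ and numbers
$$q_i\in\{1,p,\dots,q(R),\infty\}$$
such that the $\delta_i$ with $q_i>m$ form a basis of $L_m$ for every finite $m$. Choose $E^i\in\HS_k^\infty(T)$ with first term $\delta_i$ which is $I$-logarithmic up to $q_i-1$. Put $\Lambda_0=\{i\mid q_i<\infty\}$. For $i\in\Lambda_0$, let $\varphi_i\in N$ be induced by $E^i_{q_i}$, and let $N'$ be the $k$-span of these elements. Order $\Lambda$ totally. For a finitely supported family $a\in\fm_A^{(\Lambda)}$, put
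$$E(a)=\prod_iE^i(a_i)\in\Gamma(A),\qquad E^i(a_i)=\sum_na_i^nE^i_n.$$

The next lemma is a form of the structure theorem for infinitesimal formal groups (cf.\ \cite{SGA3}, \cite{Swe}). It refines the decomposition theorem of \cite[\S3]{Miy1}.

\begin{lemma}\label{lem:coord}
\begin{enumerate}
\item The map $E:\fm_A^{(\Lambda)}\to\Gamma(A)$ is bijective.
\item If $\fm_A\fb=0$ and $a_i^{q_i}\in\fb$ for all $i\in\Lambda_0$, then $E(a)I_A=I_A+\sum_{i\in\Lambda_0}\varphi_i\otimes a_i^{q_i}$.
\item The $\varphi_i$ are linearly independent.
\item $E(a)I_A=I_A$ if and only if $a_i^{q_i}=0$ for all $i\in\Lambda_0$.
\item The classes of the $\varphi_i$ with $1<q_i$ and $q_i\mid m$ form a basis of $\Ob^m_R$. In particular, $\Ob_R=\Ob_R^{q(R)}$, its preimage in $N$ is $N'$, and $\dim_k\Ob_R=\dim_k\Der_k(R)/\Ider_k(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\eps\fm_A=0$ and $c\in k^{(\Lambda)}$, then $E(a+\eps c)=E(a)(\operatorname{id}+\eps\sum c_i\delta_i)$. Now use induction on the length of $A$.

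(2) Let $i\in\Lambda_0$ and $g\in I$. As $a_i^{q_i+1}=0$, the element $E^i(a_i)(g)$ is the sum of $a_i^{q_i}E^i_{q_i}(g)$ and an element of $I_A$ reducing to $g$. This is the formula for one factor. The factors with $q_i=\infty$ preserve $I_A$. The general case follows because the actions of $\Gamma(A)$ and $N\otimes\fb$ commute.

(3) Suppose that $\sum b_i^{q_i}\varphi_i=0$ is a nontrivial relation, with $b_i\in k$. Let $Q$ be the largest $q_i$ with $b_i\ne0$. By (2) for $A=k[t]/(t^{Q+1})$, the HS-derivation $\prod_{b_i\neq0} E^i(b_it^{Q/q_i})$ is $I$-logarithmic up to $Q$. Its first term $\sum_{q_i=Q}b_i\delta_i$ therefore lies in $L_Q$, contrary to the choice of the basis.

(4) We use induction on the length of $A$. Take $0\neq\eps\in\fm_A$ with $\eps\fm_A=0$. Either condition implies $a_i^{q_i}\in k\eps$ for all $i\in\Lambda_0$, and then they are equivalent by (2) and (3).

(5) Let $A=k[t]/(t^{m+1})$. By (1) and (4), the lifts of the elements of $\HS_k^{m-1}(R)$ are the $E(a)$ with $a_i^{q_i}=c_it^m$, $c_i\in k$, for all $i\in\Lambda_0$. Here $c_i$ is arbitrary if $q_i\mid m$ and zero otherwise. By (2), the obstruction is the class of $\sum c_i\varphi_i$. Finally, the $\varphi_i$ with $q_i=1$ span the kernel of $N\to T^1_R$.
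\end{proof}

The functor $A\mapsto\fm_A^{(\Lambda)}$ is pro-represented by $k[\![u]\!]=k[\![u_i\mid i\in\Lambda]\!]$, the ring of all formal linear combinations of monomials, with the product topology. A closed subfunctor is pro-represented by the quotient by a closed ideal, as one sees by applying the definition to the discrete quotients of $k[\![u]\!]$. The same holds over $A$, with $A[\![u]\!]=A\otimes k[\![u]\!]$. These rings are linearly compact $k$-vector spaces. Hence continuous linear maps between them have closed image and are open onto it (see \cite[\S0]{SGA3}).

For $\fa\in H(A)$, consider the functor of trivializations
$$B\mapsto\{\gamma\in\Gamma(B)\mid\gamma I_B=\fa_B\}$$
on $A$-algebras $B\in\cA$. It is closed in $\Gamma$, being defined by $h(\gamma I_B)=h(\fa_B)$. By Lemma \ref{lem:coord}(1), it is pro-represented by a quotient $P_\fa$ of $A[\![u]\!]$. We have $P_{\fa_B}=P_\fa\otimes_AB$, since $B$ is finite over $A$. By Lemma \ref{lem:coord}(4),
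\begin{equation}\label{eq:PI}
P_\fa\otimes_Ak=P_I=k[\![u]\!]\big/\overline{(u_i^{q_i}\mid i\in\Lambda_0)}.
\end{equation}
If $\fa_B$ is trivial, translation by a trivialization gives an isomorphism of $B$-algebras
\begin{equation}\label{eq:translate}
P_\fa\otimes_AB\simeq P_I\otimes_kB.
\end{equation}

We recall a simple case of descent of flatness.

\begin{lemma}\label{lem:descent}
Let $A\to B$ be injective in $\cA$ and let $M$ be any $A$-module. If $M\otimes_AB$ is free, then $M$ is free.
\end{lemma}

\begin{proof}
Take a map $F\to M$ from a free module which is bijective modulo $\fm_A$. It is surjective because $\fm_A$ is nilpotent. The map $F\otimes_AB\to M\otimes_AB$ of free modules is bijective modulo $\fm_B$, hence bijective. Since $F\subset F\otimes_AB$, the map $F\to M$ is injective.
\end{proof}

\begin{proposition}\label{prop:closed}
If $\fa\in H(A)$ is isotrivial, then $P_\fa$ is a free $A$-module. The isotrivial elements form a closed subfunctor $H'\subset H$.
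\end{proposition}

\begin{proof}
The first claim follows from \eqref{eq:translate} and Lemma \ref{lem:descent}. If the nonzero module $P_\fa$ is free, then $A\to P_\fa$ is injective. If $A\to P_\fa$ is injective, then $A$, being of finite length, injects into a discrete quotient $B$ of $P_\fa$, and $\fa_B$ is trivial. So these three conditions are equivalent. As freeness is stable under base change, $H'$ is a subfunctor.

For arbitrary $\fa$, let $J$ be the kernel of $A\to P_\fa$. Then $A/J\to P_\fa\otimes_AA/J=P_\fa$ is injective, so $\fa_B$ is isotrivial whenever $JB=0$. Conversely, if $\fa_B$ is isotrivial, then $B\to P_\fa\otimes_AB$ is injective, so $JB=0$.
\end{proof}

\begin{proposition}\label{prop:smooth}
Let $\fb\subset\fm_A$ satisfy $\fm_A\fb=0$. Then $H'(A)\to H'(A/\fb)$ is surjective, and its fibers are the orbits of $N'\otimes\fb$.
\end{proposition}

\begin{proof}
\emph{Step 1: the tangent space of $H'$ is $N'$.} Put $q=q(R)$ and embed $k[\eps]/(\eps^2)$ in $B=k[t]/(t^{q+1})$ by $\eps=t^q$. If $\varphi=\sum b_i^{q_i}\varphi_i$, then $I_B+\varphi\otimes\eps=E(a)I_B$ for $a_i=b_it^{q/q_i}$. Conversely, suppose that $I_B+\varphi\otimes\eps=E(a)I_B$ over some extension $B$ of $k[\eps]/(\eps^2)$. We may replace $B$ by $B/\eps\fm_B$, in which $\eps\ne0$. Lemma \ref{lem:coord}(4) for $B/\eps B$ gives $a_i^{q_i}\in k\eps$ for $i\in\Lambda_0$. Hence $\varphi\in N'$ by Lemma \ref{lem:coord}(2).

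\emph{Step 2.} Let $\fa\in H'(A)$, $\varphi\in N$ and $0\ne\eps\in\fm_A$ with $\eps\fm_A=0$. We claim that $\fa+\varphi\otimes\eps$ is isotrivial if and only if $\varphi\in N'$. Consider $\fa_B+\varphi\otimes\eta$ over $B=A[\eta]/(\eta\fm_A,\eta^2)$. Its reductions modulo $(\eta)$, $(\eta-\eps)$ and $\fm_AB$ are $\fa$, $\fa+\varphi\otimes\eps$ and the tangent vector $\varphi$. Any two of these three ideals have zero intersection. Since $H'$ is closed, if two of the reductions are isotrivial, then so is the third. The claim now follows from Step 1.

\emph{Step 3.} Composing $h$ with a $k$-linear projection $\Hom_k(I,R)\to N'$, we get a natural map
$$y:H'(A)\to N'\otimes\fm_A=\fm_A^{(\Lambda_0)}.$$
It is equivariant for the action of $N'\otimes\fb$ given by Step 2, so it suffices to show that $y$ is an isomorphism of functors. The functor $H'$ is pro-represented by a ring $Q$, and $y$ corresponds to a continuous homomorphism $k[\![y_i\mid i\in\Lambda_0]\!]\to Q$. Since $y$ is injective on tangent vectors, this homomorphism maps onto every discrete quotient of $Q$. It is therefore surjective.

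Suppose that its kernel contains $F\ne0$, with lowest form $F_d$ of degree $d\geq1$. Let $\Lambda_1\subset\Lambda_0$ be the finite set of indices occurring in one monomial of $F_d$. In $k[\![u_i\mid i\in\Lambda_1]\!]$, let $\fm$ be the maximal ideal and put $\fc=(u_i^{q_i}\mid i\in\Lambda_1)$. Let $B$ be the quotient by $\fm\fc^d$, and let $(f_j)=y(E(u)I_B)$. By Lemma \ref{lem:coord}(2), modulo $\fm\fc$ we have $f_j\equiv u_j^{q_j}$ for $j\in\Lambda_1$ and $f_j\equiv0$ for $j\notin\Lambda_1$. Thus $F(f)$ is a nontrivial linear combination of the monomials of degree $d$ in the $u_j^{q_j}$. These are linearly independent in $B$, contradicting $F(f)=0$.
\end{proof}

In particular, suppose that two liftings to $A$ of a deformation over $A/(\eps)$, where $\eps\fm_A=0$, differ by $v\in T^1_R$. Then
\begin{equation}\label{eq:torsor}
\text{if one is isotrivial, the other is isotrivial if and only if } v\in\Ob_R.
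\end{equation}

\begin{proposition}\label{prop:roots}
Let $q\ge q(R)$ be a power of $p$ and let $\fm_A=(t_1,\dots,t_d)$. Then every $\fa\in H'(A)$ becomes trivial over $A'=A[w_1,\dots,w_d]/(w_j^q-t_j)_j$.
\end{proposition}

\begin{proof}
Let $A^{1/q}\in\cA$ denote the ring $A$, viewed as an algebra over $A$ and $k$ through $a\mapsto a^q$. We first show that $\fa$ becomes trivial over $A^{1/q}$. Let $P'\subset P_\fa$ be the $A$-span of the $q$-th powers, which is a subalgebra. Since $q_i\le q$ for all $i\in\Lambda_0$, formula \eqref{eq:PI} shows that the $q$-th powers in $P_I$ form the power series ring
$$P_I^q=k[\![u_i^q\mid i\notin\Lambda_0]\!].$$
Choose $A\subset B$ with $\fa_B$ trivial. By \eqref{eq:translate}, $(P_\fa/P')\otimes_AB\simeq(P_I/P_I^q)\otimes_kB$. So $P_\fa/P'$ is free by Lemma \ref{lem:descent}. Hence $P'$ is a direct summand of the free module $P_\fa$, and $P'\otimes_Ak=P_I^q$. The continuous homomorphism
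$$A[\![v_i\mid i\notin\Lambda_0]\!]\to P',\qquad v_i\mapsto u_i^q,$$
is bijective modulo $\fm_A$ and has flat target. It is therefore bijective, and a homeomorphism. Setting $v_i=0$ gives a continuous $A$-algebra map $\rho:P'\to A$. Then $g\mapsto\rho(g^q)$ is a continuous $A$-algebra map $P_\fa\to A^{1/q}$, that is, a trivialization.

For $n\gg0$, the ring $A$ is a quotient of $\widetilde A=k[t_1,\dots,t_d]/(t_j^n)_j$, and $\fa$ lifts to $H'(\widetilde A)$ by Proposition \ref{prop:smooth}. The lift becomes trivial over $\widetilde A^{1/q}=k[w_1,\dots,w_d]/(w_j^n)_j$, where $t_j=w_j^q$. For $n\gg0$, the $\widetilde A$-algebra $A'$ is a quotient of this ring.
\end{proof}

\begin{lemma}\label{lem:etale}
Let $R'$ be a localization of an \'etale $R$-algebra, and let $q\ge q(R)$ be a power of $p$. Then $q(R')\le q(R)$, and
$$\Ob_{R'}=\Ob_R\otimes_RR',\qquad T^1_{R'}/\Ob_{R'}=(T^1_R/\Ob_R)\otimes_RR',$$
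where the rings act through $q$-th powers. If the spectra of such algebras $R_j$ cover $\Spec R$, then a deformation of $R$ is isotrivial if and only if the induced deformations of all $R_j$ are.
\end{lemma}

\begin{proof}
Let $F$ denote Frobenius. The relative Frobenius of $R\to R'$ is an isomorphism, so $(F^i_*M)\otimes_RR'=F^i_*(M\otimes_RR')$ for any $R$-module $M$. We show by induction on $i$ that $\Der_k^{p^i}$ and $F_*^i\Ob^{p^i}\subset F^i_*T^1$ commute with $\otimes_RR'$. This is clear for $i=0$. For $i\geq1$, consider the map
$$\Der_k^{p^{i-1}}(R)\to F^i_*(T^1_R/\Ob_R^{p^{i-1}})$$
of Theorem \ref{thm:duality}. Its source and target commute with $\otimes_RR'$ by induction. So does the map, because HS-derivations extend uniquely to $R'$, compatibly with their obstructions. By flatness, the same holds for its kernel and image. This proves the first claims.

In the last claim, only the ``if'' part needs proof. We use induction on the length of $A$. Take $0\ne\eps\in\fm_A$ with $\eps\fm_A=0$. The deformation is isotrivial over $A/(\eps)$. By Proposition \ref{prop:smooth}, it differs from an isotrivial lifting by some $v\in T^1_R$. By \eqref{eq:torsor}, $v$ vanishes in every $T^1_{R_j}/\Ob_{R_j}$. Hence $v\in\Ob_R$, and we apply \eqref{eq:torsor} again.
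\end{proof}

For a scheme $Y$, the spaces $\Ob_R$ thus form a subsheaf $\Ob_Y\subset T^1_Y$, coherent over $\cO_Y^{q(Y)}$. We call a deformation of $Y$ over $A\in\cA$ \emph{locally isotrivial} if it is isotrivial on one, hence on every, affine open cover.

\begin{theorem}\label{thm:formal}
Let $Y$ be a scheme and $q=q(Y)$.
\begin{enumerate}
\item A deformation of $Y$ over $A$ is locally isotrivial if and only if it becomes locally trivial over some extension $A\subset B$, if and only if it does so over the ring $A'$ of Proposition \ref{prop:roots}.
\item These deformations form the smallest closed subfunctor $\Def^{\mathrm{li}}_Y\subset\Def_Y$ containing the locally trivial ones. It satisfies $(H_1)$ and $(H_2)$, and it has a hull if $Y$ is proper.
\item If $Y=\Spec R$, then $\Def_Y^{\mathrm{li}}$ is unobstructed with tangent space $\Ob_R$, and (1) fails for every power $q'<q$ of $p$.
\end{enumerate}
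\end{theorem}

\begin{proof}
Part (1) follows from Proposition \ref{prop:roots}, since $A\subset A'$.

For (2), closedness follows by adding the ideals given by Proposition \ref{prop:closed} on an affine cover. Membership in any closed subfunctor can be tested after an injective base change, which gives minimality. Likewise, a deformation over a fiber product $A_1\times_AA_2$ is locally isotrivial if and only if its images over $A_1$ and $A_2$ are. So the conditions of \cite[Theorem 2.11]{Sch} pass from $\Def_Y$ to $\Def^{\mathrm{li}}_Y$.

The first half of (3) follows from Proposition \ref{prop:smooth}. By Lemma \ref{lem:coord}(5), there is $v\in\Ob_R\setminus\Ob_R^{q'}$. Suppose that the first order deformation $v$ becomes locally trivial when $\eps=w^{q'}$. Reducing modulo $w^{q'+1}$, we see that $v$ lies locally in $\Ob^{q'}$. Hence $v\in\Ob^{q'}_R$, a contradiction.
\end{proof}

\section{The local case}

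\begin{setting}\label{set:local}
Let $f:X\to S$ be a family, $x\in X$, $s=f(x)$ and $R=\cO_{X_s,x}$. Let $q\ge q(R)$ be a power of $p$. Near $s$ and $x$, we write
$$S=V(e(t))\subset\mathbb A^d,\qquad X=V(e(t),F(t,z))\subset\mathbb A^d\times\mathbb A^n,$$
where $e$ and $F=(F_1,\dots,F_r)$ are tuples of polynomials and $x$ is the origin. The \emph{root cover} of $S$ is the finite flat cover defined by $w_j^q=t_j$ for $j=1,\dots,d$.
\end{setting}

\begin{definition}\label{def:family}
We say that $f$ is \emph{\'etale locally trivial at $x$} if $(X,x)$ and $(X_s\times S,(x,s))$ have a common \'etale neighborhood over $S$. It is \emph{locally isotrivial at $x$} if there is a flat morphism $(S',s')\to(S,s)$ such that $X_{S'}\to S'$ is \'etale locally trivial at $(x,s')$. We omit ``at $x$'' if the condition holds at all points.
\end{definition}

If $X\leftarrow U\to Y\times S$ are \'etale $S$-morphisms for some scheme $Y$, then $f$ is \'etale locally trivial at every point $x$ of the image of $U$. Indeed, $U\times_{Y\times S}(U_{s}\times S)$ is a common neighborhood. Hence both conditions are open on $X$. Both are stable under base change, and the second can be tested after a flat base change.

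Apply Proposition \ref{prop:closed} to the artinian quotients of $\cO_{S,s}$. We get a unique ideal
$$J_x\subset\widehat\cO_{S,s}$$
such that the deformation of $R$ induced by $\widehat\cO_{S,s}\to A$ is isotrivial if and only if $J_xA=0$. By uniqueness, its formation commutes with base change. By Lemma \ref{lem:etale}, it is unchanged when $X$ is replaced by an \'etale neighborhood of $x$.

We shall consider the following equations for a tuple $\psi$ of $n$ power series and an $r\times r$ matrix $M$ of power series:
\begin{equation}\label{eq:triv}
F(t,\psi)=M\cdot F(0,z),\qquad \psi(0)=0,\quad\det\tfrac{\partial\psi}{\partial z}(0)\ne0,\quad\det M(0)\ne0.
\end{equation}
The last three conditions depend only on the terms of degree at most one, so they are preserved when Theorem \ref{thm:approx} is used with $c\geq2$. Recall also that two $r$-tuples generating the same ideal of a local ring differ by an invertible matrix. Thus, if the deformation of $R$ over $A$ is trivial, then \eqref{eq:triv} has a solution in $A[\![z]\!]$.

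\begin{lemma}\label{lem:approx}
If \eqref{eq:triv} can be solved in $\widehat\cO_{S,s}[\![z]\!]$ modulo every power of the maximal ideal, then $f$ is \'etale locally trivial at $x$.
\end{lemma}

\begin{proof}
Write \eqref{eq:triv} as a system over $k[\![t,z]\!]$ by adding unknown multiples of $e(t)$. Theorem \ref{thm:approx}(2) gives an exact solution. The automorphism $z\mapsto\psi$ of $\widehat\cO_{S,s}[\![z]\!]$ identifies the complete local rings of $X$ and $X_s\times S$, and Theorem \ref{thm:approx}(4) applies.
\end{proof}

\begin{proposition}\label{prop:criterion}
The following are equivalent:
\begin{enumerate}
\item $J_x=0$;
\item the pullback of $f$ to the root cover is \'etale locally trivial at the point over $x$;
\item $f$ is locally isotrivial at $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
Proposition \ref{prop:roots} for the rings $\cO_{S,s}/(t)^\nu$ and Lemma \ref{lem:approx} show that (1) implies (2). Clearly (2) implies (3). Under (3), we have $J_x\widehat\cO_{S',s'}=0$ by invariance under \'etale neighborhoods. Faithful flatness gives (1).
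\end{proof}

\begin{proposition}\label{prop:algebraic}
The ideal $J_x$ is generated by elements of the henselization of $\cO_{S,s}$.
\end{proposition}

\begin{proof}
Let $J\subset k[\![t]\!]$ be the preimage of $J_x$, and let $g=(g_1,\dots,g_l)$ be a minimal system of generators of $J$. By the Artin--Rees lemma, there is $c\ge2$ with $J\cap(t)^c\subset(t)J$. By Proposition \ref{prop:roots}, the deformation of $R$ is trivial over every artinian quotient of $k[\![t,w]\!]/(g,w^q-t)$. By Theorem \ref{thm:approx}(2), the system
$$F(t,\psi)-M\cdot F(0,z)=\sum_ig_ih_i+\sum_j(w_j^q-t_j)h'_j,\qquad e(t)=\sum_ig_ih''_i$$
has a solution with $\psi,M,h_i,h_j'$ over $k[\![t,w,z]\!]$ and $h_i''$ over $k[\![t]\!]$, satisfying the side conditions of \eqref{eq:triv}.

Now regard $g$ as an unknown too. Theorem \ref{thm:approx}(3) gives a solution in which $g$ is replaced by $g'\in k\langle t\rangle^l$ with $g'\equiv g$ modulo $(t)^c$. The equations $g'=0$ define a closed subscheme $Z$ of an \'etale neighborhood of $s$. By Lemma \ref{lem:approx} for the root cover of $Z$, the family $X_Z\to Z$ is locally isotrivial at $x$. Hence $J\subset(g')$ in $k[\![t]\!]$, say $g=Pg'$ for a square matrix $P$. The entries of $(1-P)g=P(g'-g)$ lie in $J\cap(t)^c\subset(t)J$. By minimality of $g$, we get $P\equiv1$ modulo $(t)$. Thus $J=(g')$.
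\end{proof}

Next we compare the singularities of different fibers, following \cite[\S1]{CH}. The type of a point of $X$ will mean its type in the fiber of $f$. Let $\Iso_\sigma(X/S)$ be the set of points of type $\sigma$; we omit $S$ if $S=\Spec k$.

Cover $X$ by finitely many charts, each defined in $\mathbb A^n$ over an affine open subset of $S$ by $r$ equations of bounded degree. By adding variables and equations, we may take the same $n$ and $r$ for all charts. The Taylor expansions of these equations give, on each chart, morphisms $j_\nu$ to the affine space $V_\nu=((z)/(z)^\nu)^r$. The truncated contact group $G_\nu$ consists of the pairs $(\psi,M)$ of a coordinate change fixing the origin and an invertible matrix, both modulo $(z)^\nu$. It is a smooth algebraic group acting on $V_\nu$.

\begin{lemma}\label{lem:jets}
There is $\beta$ such that, for every algebraically closed field $K\supset k$ and any two $K$-points of the charts, the following are equivalent:
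\begin{enumerate}
\item the complete local rings of the geometric fibers at these points are $K$-isomorphic;
\item their images under $j_\beta$ lie in the same $G_\beta(K)$-orbit;
\item their Taylor expansions are related by a pair $(\psi,M)$ with entries in $K\langle z\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
An isomorphism between quotients of $K[\![z]\!]$ lifts to an automorphism of $K[\![z]\!]$, so (1) implies (2). Theorem \ref{thm:approx}(1) with $c=2$ gives a uniform $\beta$ for which (2) implies (3). Clearly (3) implies (1).
\end{proof}

Thus each type $\sigma$ occurring in $X$ corresponds to an orbit $\Omega_\sigma\subset V_\beta$, and $\Iso_\sigma(X/S)$ equals $j_\beta^{-1}(\Omega_\sigma)$ on each chart. In particular, it is locally closed. We give it the reduced structure.

\begin{proposition}\label{prop:curve}
Let $X\to C$ be a family over a curve, with a section all of whose points have the same type. Then $X\to C$ is locally isotrivial along the section.
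\end{proposition}

\begin{proof}
Fix $c\in C$. After shrinking and translating, $X$ is defined by $F\in\cO(C)[z]^r$ and the section is $z=0$. Let $F_c$ be the value of $F$ at $c$, and let $O_\nu\subset V_\nu$ be the orbit of its jet. Since $C$ is reduced, the jet of $F$ is a morphism $C\to O_\nu$ for every $\nu$.

Take $\nu=\beta$, and let $K$ be an algebraic closure of $k(C)$. By Lemma \ref{lem:jets}, $F$ is obtained from $F_c$ by a pair $(\psi,M)$ over $K\langle z\rangle$. The coefficients of these finitely many algebraic series lie in one finite extension of $k(C)$. Replace $C$ by its normalization in this extension, which is a flat base change. Now the generic point of $C$ lifts along the orbit map $G_\nu\to O_\nu$ for \emph{all} $\nu$.

Let $G'_\nu$ be the reduced stabilizer of the jet of $F_c$. The orbit map factors as
$$G_\nu\to G_\nu/G_\nu'\to O_\nu,$$
where the first map is smooth and surjective and the second is finite. By the valuative criterion, the generic lift extends to a morphism $C\to G_\nu/G'_\nu$. By smoothness, its restriction to $\Spec\widehat\cO_{C,c}$ lifts to $G_\nu$. So \eqref{eq:triv} can be solved in $\widehat\cO_{C,c}[\![z]\!]$ modulo $(z)^\nu$ for every $\nu$, and Lemma \ref{lem:approx} applies.
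\end{proof}

\begin{theorem}\label{thm:local}
In Setting \ref{set:local}, let $\sigma$ be the type of $x$. After replacing $S$ by an \'etale neighborhood of $s$ and $X$ by an open neighborhood of $x$, which can be taken arbitrarily small, there is a closed subscheme $Z\subset S$ through $s$ such that:
\begin{enumerate}
\item $X_Z\to Z$ is locally isotrivial. The pullback of $f$ along $(S',s')\to(S,s)$ is locally isotrivial at $(x,s')$ if and only if $S'\to S$ factors through $Z$ near $s'$.
\item The set of points of $Z$ is $f(\Iso_\sigma(X/S))$.
\item If $R$ is an isolated singularity and $f$ is a miniversal deformation of it, then $Z$ is smooth at $s$, with tangent space $\Ob_R$ and dimension $\dim_k\Der_k(R)/\Ider_k(R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Define $Z$ by the generators given by Proposition \ref{prop:algebraic}. Then (1) follows from Proposition \ref{prop:criterion} and openness.

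Let $W=\Iso_\sigma(X/S)\setminus f^{-1}(Z)$. If $x\in\overline W$, there is a curve $C\to\Iso_\sigma(X/S)$ through $x$ whose general point lies in $W$. By Proposition \ref{prop:curve} and (1), $C\to S$ factors through $Z$, which is absurd. So we may remove $\overline W$ from $X$. On the other hand, over the root cover $Z'$ of $Z$, the family has an \'etale neighborhood in common with $X_s\times Z'$. The points of this neighborhood over $\{x\}\times Z'$ have type $\sigma$, and their images fill a neighborhood of $s$ in $Z$. Shrinking $S$, we get (2).

In (3), the completion of $Z$ at $s$ is the preimage of the isotrivial subfunctor under a smooth morphism to $\Def_R$ which is bijective on tangent spaces. We conclude by Proposition \ref{prop:smooth} and Lemma \ref{lem:coord}(5).
\end{proof}

\begin{corollary}\label{cor:section}
Proposition \ref{prop:curve} holds over any reduced base.
\end{corollary}

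\begin{proof}
In Theorem \ref{thm:local}, the subscheme $Z$ contains all points near $s$ by (2).
\end{proof}

\begin{corollary}\label{cor:sard}
Let $R$ be the local ring of an isolated singular point of a scheme. There is a flat morphism between smooth varieties, each fiber of which has a point of type $\widehat R$, if and only if $R$ is a complete intersection and $\Ob_R$ generates $T^1_R$ as an $R$-module.
\end{corollary}

\begin{proof}
In Setting \ref{set:local}, suppose that $S$ is smooth and $R$ is a complete intersection. We may take $F(0,z)$ to be a regular sequence, so that $T^1_R=R^r/\langle\partial F/\partial z_i\rangle$. By the Jacobian criterion and Nakayama's lemma, $X$ is smooth at $x$ if and only if the image of the Kodaira--Spencer map $T_sS\to T^1_R$ generates $T^1_R$.

For the ``if'' part, apply Theorem \ref{thm:local} to the miniversal family $F(0,z)+\sum t_jg_j$, where the $g_j$ represent a basis of $T^1_R$. Then $Z$ is smooth at $s$ and the Kodaira--Spencer image of $X_Z\to Z$ is $\Ob_R$. So $X_Z$ is smooth at $x$, and Theorem \ref{thm:local}(2) gives the required morphism.

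Conversely, let $f:X\to S$ be such a morphism and let $\sigma$ be the type of $R$. By generic flatness, $\Iso_\sigma(X/S)\to S$ is flat near some point $x$. By Corollary \ref{cor:section}, $f$ is locally isotrivial at $x$. Hence $\cO_{X_s,x}$ is a complete intersection whose module $T^1$ is generated by $\Ob$. The same holds for $R$ by Theorem \ref{thm:approx}(4) and Lemma \ref{lem:etale}.
\end{proof}

\begin{example}
For $p=2$, the cusp has miniversal family $y^2+cxy+dy=x^3+ax+b$. The cuspidal fibers are those with $c=d=0$, so $Z$ is the $(a,b)$-plane and $\Ob_R=\langle1,x\rangle$. We have $\Der_k(R)=R\,\partial_y$ and $\Ob^2_R=\langle1\rangle$. The family over $Z$ is trivialized by
$$x\mapsto x+a^{1/2},\qquad y\mapsto y+a^{1/4}x+b^{1/2}.$$
Thus the leaps are $2$ and $4$, and square roots do not suffice.
\end{example}

\section{The global case}

In this section $f:X\to S$ is a proper family. Recall that $n_\sigma(Y)$ is the number of connected components of $\overline{\Iso_\sigma(Y)}$. We first show that these numbers detect local isotriviality over curves. We then show that the ideals of Section 4 fit together.

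\begin{lemma}\label{lem:count}
Let $X\to C$ be a proper family over a curve, $c\in C$, and $U\subset X$ the open set where the family is locally isotrivial. Let $W$ be the closure of $\Iso_\sigma(X/C)\setminus X_c$. Suppose that $U$ contains $X\setminus X_c$ and $W$. Then, for $t\ne c$, the number $n_\sigma(X_t)$ equals the number of connected components of $\overline{\Iso_\sigma(X_c)}$ contained in $U$.
\end{lemma}

\begin{proof}
The Frobenius morphism $C^{1/q}\to C$ factors locally through the root covers. It is a flat universal homeomorphism, and base change along it does not alter the closed fibers. By Proposition \ref{prop:criterion} and the quasi-compactness of $U$, we may therefore assume that the family is \'etale locally trivial on $U$.

Give all closures the reduced structure; their formation commutes with \'etale pullback. On a common \'etale neighborhood of $X$ and $Y\times C$, the subscheme $W$ corresponds to $\overline{\Iso_\sigma(Y)}\times C$. Since $W\subset U$, the proper morphism $W\to C$ is flat with geometrically reduced fibers, and $W_t=\overline{\Iso_\sigma(X_t)}\cap U$ for every $t$. The number of connected components of the fibers of such a morphism is constant \cite[15.5.7]{EGA}. Finally, $W_c$ is open and closed in $\overline{\Iso_\sigma(X_c)}$.
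\end{proof}

Take $U=X$ and join points by chains of curves. We see that each $n_\sigma(X_s)$ is constant in a locally isotrivial proper family over a connected base.

\begin{lemma}\label{lem:generic}
Let $Y$ be a fiber of $f$. The set of $s\in S$ such that every type occurring in $X_s$ occurs in $Y$ is the set of points of a finite union of integral locally closed subschemes, over each of which $f$ is locally isotrivial.
\end{lemma}

\begin{proof}
In this proof we also use non-closed points. Let $\Theta\subset V_\beta$ be the union of the images of $G_\beta\times Y'\to V_\beta$, where $Y'$ runs over the charts of $Y$. By Chevalley's theorem, $\Theta$ is constructible, and so is $S\setminus f(X\setminus j_\beta^{-1}\Theta)$. The closed points of the latter form the set in question.

Let $V$ be an integral locally closed subscheme contained in this constructible set, and let $K$ be an algebraic closure of $k(V)$. By Lemma \ref{lem:jets} and Theorem \ref{thm:approx}(4), each closed point of $X_K$ has an \'etale neighborhood in common with a closed point of $Y_K$. Finitely many of these give \'etale maps $X_K\leftarrow U_K\to Y_K$, the first being surjective. They spread out to \'etale maps $X_{V'}\leftarrow U\to Y\times V'$, the first being surjective, where $V'$ is a finite flat cover of a dense open subset of $V$. So $f$ is locally isotrivial over this open subset. We conclude by noetherian induction.
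\end{proof}

\begin{proposition}\label{prop:numerical}
Let $X\to C$ be a proper family over a curve. If $n_\sigma(X_t)$ is independent of $t$ for every $\sigma$, then the family is locally isotrivial.
\end{proposition}

\begin{proof}
All fibers have the same types. By Lemma \ref{lem:generic}, the open set $U$ of Lemma \ref{lem:count} contains all but finitely many fibers. Shrinking $C$, we may assume that it contains $X\setminus X_c$. Suppose that $U\ne X$. Choose $x\in X_c\setminus U$ whose type $\sigma$ minimizes $\dim\Omega_\sigma$, and let $W$ be as in Lemma \ref{lem:count}.

We claim that $W\subset U$. Let $x'\in W\cap X_c$ have type $\sigma'$. Then $\Omega_{\sigma'}\subset\overline{\Omega_\sigma}$. If $\sigma'\ne\sigma$, then $\dim\Omega_{\sigma'}<\dim\Omega_\sigma$, so $x'\in U$ by minimality. If $\sigma'=\sigma$, there is a curve $C'\to\Iso_\sigma(X/C)$ through $x'$ which dominates $C$. As $C'\to C$ is flat, Proposition \ref{prop:curve} gives $x'\in U$. This proves the claim.

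The connected component of $\overline{\Iso_\sigma(X_c)}$ through $x$ is not contained in $U$. So Lemma \ref{lem:count} gives $n_\sigma(X_t)<n_\sigma(X_c)$ for $t\ne c$, a contradiction.
\end{proof}

For $s\in S$, put $J_s=\sum_{x\in X_s}J_x\subset\widehat\cO_{S,s}$. This ideal commutes with base change, and it vanishes if and only if $f$ is locally isotrivial along $X_s$. It is the sum of finitely many $J_x$. By Proposition \ref{prop:algebraic}, it is therefore defined on an \'etale neighborhood of $s$.

\begin{proposition}\label{prop:open}
Let $Z\subset S$ be a closed subscheme with ideal $\cJ$, and suppose that $\cJ\widehat\cO_{S,s}=J_s$. Then $\cJ\widehat\cO_{S,s'}=J_{s'}$ for all $s'\in Z$ near $s$.
\end{proposition}

\begin{proof}
The family $X_Z\to Z$ is locally isotrivial along $X_s$. By properness, we may shrink $S$ so that it is locally isotrivial. Then $J_{s'}\subset\cJ\widehat\cO_{S,s'}$ for all $s'\in Z$. Choose a finite set $\Xi\subset X_s$ with $J_s=\sum_{x\in\Xi}J_x$.

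The assertion can be checked after a flat base change. Passing to a root cover, we may assume that $X_Z\to Z$ is \'etale locally trivial at the points of $\Xi$. By Nakayama's lemma, we may also assume that $\cJ^2=0$. We take $S$ affine and view $\cJ$ as a module over $\cO(Z)$.

Fix $x\in\Xi$ and an affine open neighborhood $Y\subset X_s$ of $x$. Let $U$ be an affine common \'etale neighborhood of $(X_Z,x)$ and $(Y\times Z,(x,s))$. After an \'etale base change, $U\to Z$ has a section $\tau$ which passes through the marked point and lies over $\{x\}\times Z$. The scheme $U$ lifts uniquely to an \'etale $X$-scheme, and also to an \'etale $(Y\times S)$-scheme. These two flat liftings to $S$ differ by a class
$$\xi\in T^1(U/Z,\cO_U\otimes\cJ)=\cO(U)\otimes_{\cO(Y\times Z)}(T^1_Y\otimes_k\cJ).$$
The infinitesimal neighborhoods of $\tau(Z)$ in $U$ are the schemes $\Spec(\cO_{Y,x}/\fm_x^\nu)\times Z$. So $\xi$ has an image in $(T^1_Y/\fm_x^\nu T^1_Y)\otimes_k\cJ$ for each $\nu$. Every $k$-linear form $\lambda$ on $T^1_Y$ that kills $\Ob_Y+\fm_x^\nu T^1_Y$ for some $\nu$ therefore gives an element $\lambda(\xi)\in\cJ$.

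Let $s'\in Z$, and let $x'\in X$ be the image of $\tau(s')$. Let $\mu:\cJ\to k(s')$ be a nonzero $\cO(Z)$-linear map, which we extend to the completion at $s'$. We claim that
\begin{equation}\label{eq:test}
\mu(J_{x'})=0\iff\mu(\lambda(\xi))=0\text{ for all }\lambda.
\end{equation}
Let $R'$ be the local ring of $U_{s'}$ at $\tau(s')$. For $\nu\gg0$, the ring $\cO_{S,s'}/(\ker\mu+\fm_{s'}^\nu)$ is an extension of $\cO_{Z,s'}/\fm_{s'}^\nu$ by $k$. Over this ring our two liftings differ by $\mu(\xi)\in T^1_{R'}$, and the second is a trivial deformation. By \eqref{eq:torsor}, the left side of \eqref{eq:test} means that $\mu(\xi)\in\Ob_{R'}$.

Now $R'$ is a local ring of an \'etale neighborhood of $(Y,x)$. By Lemma \ref{lem:etale},
$$T^1_{R'}/(\Ob_{R'}+\fm_x^\nu T^1_{R'})=T^1_Y/(\Ob_Y+\fm_x^\nu T^1_Y).$$
So the right side of \eqref{eq:test} means that $\mu(\xi)\in\bigcap_\nu(\Ob_{R'}+\fm_x^\nu T^1_{R'})$. This intersection is $\Ob_{R'}$ by Krull's theorem, since $T^1_{R'}/\Ob_{R'}$ is a finite module over the ring of $q(R')$-th powers. This proves \eqref{eq:test}.

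Let $\cJ'\subset\cJ$ be generated by all $\lambda(\xi)$, for all $x\in\Xi$. By \eqref{eq:test} at $s'=s$ and the choice of $\Xi$, no nonzero map $\cJ\to k(s)$ kills $\cJ'$. Hence $\cJ'=\cJ$ near $s$. For $s'$ near $s$, \eqref{eq:test} now shows that no nonzero map $\cJ\to k(s')$ kills $J_{s'}$. Nakayama's lemma gives $J_{s'}=\cJ\widehat\cO_{S,s'}$.
\end{proof}

\begin{theorem}\label{thm:global}
Let $f:X\to S$ be a proper family. Each level set of the function $s\mapsto(n_\sigma(X_s))_\sigma$ is the set of points of a unique locally closed subscheme $S_\alpha\subset S$ with
$$\widehat\cO_{S_\alpha,s}=\widehat\cO_{S,s}/J_s\qquad(s\in S_\alpha).$$
For a connected $S$-scheme $S'$, the family $X_{S'}\to S'$ is locally isotrivial if and only if $S'\to S$ factors through some $S_\alpha$.
\end{theorem}

\begin{proof}
Let $\Sigma$ be a level set and $s\in\Sigma$. The $n_\sigma$ are constant on each of the finitely many subschemes given by Lemma \ref{lem:generic} for $Y=X_s$. So $\Sigma$ is a union of some of them, and it is constructible.

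By Propositions \ref{prop:algebraic} and \ref{prop:open}, there are an \'etale neighborhood $\pi:(\widetilde S,\tilde s)\to(S,s)$ and a connected closed subscheme $Z\subset\widetilde S$ through $\tilde s$ whose completed ideal at each of its points $s'$ is $J_{s'}$. As $X_Z\to Z$ is locally isotrivial, the points of $Z$ lie in $\pi^{-1}\Sigma$.

Suppose that $\tilde s$ lies in the closure of the constructible set $\pi^{-1}\Sigma\setminus Z$. Then there is a curve $C\to\widetilde S$ through $\tilde s$ all of whose points map to $\pi^{-1}\Sigma$, and whose general point does not map to $Z$. By Proposition \ref{prop:numerical}, $X_C\to C$ is locally isotrivial. Hence $J_{\tilde s}$ vanishes on $C$, and $C$ maps into $Z$. This is a contradiction. After shrinking $\widetilde S$, the set of points of $Z$ is therefore $\pi^{-1}\Sigma$.

The two pullbacks of $Z$ to $\widetilde S\times_S\widetilde S$ have the same points and the same completed ideals, so they coincide. Thus $Z$ descends to a closed subscheme of the open set $\pi(\widetilde S)$. For the same reason, these subschemes glue as $s$ varies in $\Sigma$. We obtain $S_\alpha$, and its uniqueness is clear.

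The family is locally isotrivial over $S_\alpha$ by Proposition \ref{prop:criterion}, hence over every $S_\alpha$-scheme. Conversely, suppose that $X_{S'}\to S'$ is locally isotrivial and $S'$ is connected. The $n_\sigma$ are constant on $S'$, so its points map into one $S_\alpha$. The ideals $J_s$ vanish in all complete local rings of $S'$, so $S'\to S$ factors through $S_\alpha$.
\end{proof}

\begin{corollary}
A proper family over a connected reduced scheme is locally isotrivial if and only if $n_\sigma(X_s)$ is independent of $s$ for every $\sigma$.
\end{corollary}

We finish with the infinitesimal structure of the strata. The last formula below shows that the sheaf $\Ider_k(\cO_Y)$ of \cite{Miy2} takes the place of the tangent sheaf in the count of equisingular parameters.

\begin{theorem}
Let $Y$ be a proper scheme and $\Theta_Y=\Der_k(\cO_Y)$.
\begin{enumerate}
\item There is an exact sequence
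$$0\to H^1(Y,\Theta_Y)\to\Def_Y^{\mathrm{li}}(k[\eps]/(\eps^2))\to H^0(Y,\Ob_Y)\to H^2(Y,\Theta_Y).$$
The hull of $\Def^{\mathrm{li}}_Y$ is smooth if $H^1(Y,\Ob_Y)=H^2(Y,\Theta_Y)=0$. This holds if $Y$ is reduced of dimension one.
\item Suppose that $Y\subset\mathbb P^n$, and let $N_Y'$ be the preimage of $\Ob_Y$ in the normal sheaf. At $[Y]$, the stratum of the Hilbert scheme has tangent space $H^0(Y,N'_Y)$ and obstructions in $H^1(Y,N_Y')$. Moreover,
$$\chi(N'_Y)=\chi(\Theta_{\mathbb P^n}|_Y)-\chi(\Ider_k(\cO_Y)).$$
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Theorem \ref{thm:formal}(3), the sequence is the restriction of the usual local-to-global sequence for $\Def_Y$. Consider a locally isotrivial deformation and a small extension with one-dimensional kernel. By Proposition \ref{prop:smooth} and \eqref{eq:torsor}, the local isomorphism classes of isotrivial liftings form a torsor under $\Ob_Y$. If $H^1(Y,\Ob_Y)=0$, this torsor has a global section. The liftings in that class form a gerbe banded by $\Theta_Y$, which has a global object if $H^2(Y,\Theta_Y)=0$. If $Y$ is reduced of dimension one, then $\Ob_Y$ has finite support, and both groups vanish.

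(2) Apply Proposition \ref{prop:smooth} on the principal open subsets of the standard charts of $\mathbb P^n$. It shows that the locally isotrivial embedded liftings along a small extension with kernel $\fb$ form a torsor under $N'_Y\otimes\fb$. This gives the tangent and obstruction spaces. Finally, we have an exact sequence
$$0\to\Theta_Y\to\Theta_{\mathbb P^n}|_Y\to N'_Y\to\Ob_Y\to0,$$
and $\chi(\Ob_Y)=\chi(\Theta_Y)-\chi(\Ider_k(\cO_Y))$ by Theorems \ref{thm:leaps} and \ref{thm:duality}.
\end{proof}

\end{document}
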